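# Heavy quark momentum diffusion in a magnetized quark-gluon plasma: co-moving quarks and non-analytic field dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute heavy quark momentum diffusion in a magnetized quark-gluon plasma at leading order and beyond the static limit, keeping all Landau levels and dynamical screening. At this order the coefficient transverse to the field has no finite value when the heavy quark moves along the field. It grows as $\mathcal A\ln(1/v_\perp)$ when the velocity component $v_\perp$ across the field vanishes. We derive $\mathcal A$ for every velocity and field strength and evaluate it in closed form in the main regimes. It is nonzero for a moving quark even in the lowest Landau level approximation. The weak-field correction is not of order $(eB)^2$. It scales as $|eB|^{2/3}$ for a quark moving along the field and as $|eB|$ for a slow quark, in both cases times a logarithm. We also obtain the leading-logarithmic diffusion tensor at any angle to the field.

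## I. Introduction

Non-central nuclear collisions produce magnetic fields of hadronic strength [1]. Charm and bottom quarks are created early enough to feel them, and their directed flow has been proposed as a probe of the field [2]. The Langevin description of this motion needs the momentum diffusion tensor $\kappa^{ij}$ of the magnetized plasma. At zero field this tensor is known at leading order for any velocity [3,4].

Fukushima, Hattori, Yee and Yin treated a static heavy quark with light quarks in the lowest Landau level (LLL) [5]. Bandyopadhyay, Liao and Xing considered motion parallel and perpendicular to the field, with LLL quarks and the gluon hard thermal loop (HTL) [6]; see also [7]. That calculation was extended to all Landau levels in [8], and recently combined with a non-perturbative potential in [9]. In the static limit, Refs. [8,9] give every level a spectral weight proportional to $\delta(q_z)$. Zhang and Wang found instead that the higher levels contribute as $1/|q_z|$ [10]. Weak fields have been treated by expanding to second order in $eB$, which leaves the static coefficient isotropic [11,12].

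In this paper we show that a class of scatterers changes these conclusions. A gyrating light quark whose drift along the field matches the heavy quark velocity stays next to it and scatters coherently over many turns. Our results are the following.

1. The transverse coefficient for $\mathbf v\parallel\mathbf B$, a central quantity of [6,8], diverges at leading order. We derive its behavior near alignment for any speed and field, Eqs. (4.2) and (4.3), with closed forms in Sec. V A.
2. For $eB\ll T^2$ we give the complete leading-order tensor as an explicit integral, Eq. (3.3). The field already has an effect of order one at $eB\sim gT^2$. Below this scale the corrections go as $|eB|^{2/3}$ and $|eB|$, Eqs. (4.5) and (4.7).
3. For $gT^2\ll eB\lesssim T^2$ we give the leading-logarithmic tensor in any direction, Eq. (4.9).

The mechanisms have precedents elsewhere. A logarithm in the friction of slow ions in a classical magnetized plasma was found by Nersisyan and collaborators [13], and a related threshold divergence occurs in magnetoresistance [14]. At $v=0$ the logarithm is implicit in the spectral function of [10]. Collisions with Larmor circles are the basis of magnetized electron cooling [15], and our weak-field kernel is that of the Azbel'–Kaner resonance in metals [16]. To our knowledge the relativistic, dynamically screened results and the weak-field laws derived here are new.

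Section II sets up the formalism and Sec. III computes the scattering rate. The diffusion coefficients are derived in Sec. IV and evaluated in Sec. V, where we also state the limits of the calculation. Section VI is a summary.

## II. Formalism

### A. Heavy quark dynamics without magnetic field

We take the heavy quark mass $M\to\infty$ at fixed velocity $\mathbf v$, with $\gamma=(1-v^2)^{-1/2}$. Let $\frac12A^\dagger KA$ be the retarded quadratic effective Lagrangian of a color field of frequency $\omega$ and momentum $\mathbf q$, including the one-loop self-energy. Write the coupling to the heavy quark as $V^TA=A_0-\mathbf v\cdot\mathbf A$. The second moment of the one-gluon scattering rate is [3–5]

$$
\kappa^{ij}=g^2C_F\int\!\frac{d^3q}{(2\pi)^3}\,q^iq^j\,S\Big|_{\omega=\mathbf v\cdot\mathbf q},\qquad
S=-2[1+n_B(\omega)]\,\mathrm{Im}\,R,\qquad R=V^TK^{-1}V. \tag{2.1}
$$

The function $S$ is non-negative. It is gauge independent because the heavy quark current is conserved. For hard scattering off gluons, (2.1) must be completed to the full Compton amplitude. That piece is finite and does not depend on $B$.

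At $B=0$ the complete leading-order tensor $\kappa_0^{ij}$ is given in [4]. Its leading logarithm is

$$
\kappa_0^{ij}\simeq\frac{g^2C_FT}{4\pi}\,m_D^2\ln\frac{T}{m_D}\;U_0^{ij},\qquad
U_0^{ij}=U_L\hat v^i\hat v^j+U_T(\delta^{ij}-\hat v^i\hat v^j), \tag{2.2}
$$

$$
U_L=\frac1{v^2}-\frac{\operatorname{artanh}v}{\gamma^2v^3},\qquad
U_T=\frac32-\frac1{2v^2}+\frac{\operatorname{artanh}v}{2\gamma^4v^3}.
$$

Here $m_D^2=m_g^2+m_q^2$, with $m_g^2=g^2N_cT^2/3$ and $m_q^2=g^2N_fT^2/6$.

### B. Heavy quark dynamics with finite magnetic field

We choose $\mathbf B=B\hat z$ and $\mathbf v=(v_\perp,0,v_z)$. The diagonal components of the tensor are $\kappa_{1,2,3}$, and $\kappa_T=(\kappa_1+\kappa_2)/2$. The light quarks are massless and at zero chemical potential, with $B_f=|q_fB|$. As in [5,6], we assume $g^2eB\ll T^2$. We follow [5] in keeping the heavy quark on a straight line, since its level spacing vanishes as $M\to\infty$.

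A light quark of momentum $p$ gyrates with frequency $\Omega=B_f/p$. The ratio of the Debye length to the thermal Larmor radius is

$$
b=\frac{eB}{m_DT}. \tag{2.3}
$$

By leading order we mean $g\to0$ at fixed $\mathbf v$ and at fixed $b$ or $eB/T^2$. Expansions in $v_\perp$ or $b$ are made afterwards.

We write $x=q_\perp^2$ and use the gauge $\mathbf q_\perp\cdot\mathbf A=0$. The remaining fields are $(A_0,A_z,A_\phi)$, and $V=(1,-v_z,-v_\phi)$. Reflection in the plane of $\mathbf q$ and $\mathbf B$, combined with charge conjugation, is a symmetry under which only $A_\phi$ changes sign. Hence $A_\phi$ does not mix with the other two fields.

## III. Computation of the scattering rate

### A. Classical orbits, $eB\ll T^2$

For $q\ll T$ the self-energy follows from the linearized Vlasov equation [17], now with helical orbits. Let $w$ be the light quark velocity along $\mathbf B$, and set $s=\sqrt{1-w^2}$ and $\zeta=q_\perp s/\Omega$.

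Write the perturbed distribution as $-g\,n_F'W$. Along an orbit with velocity $\hat{\mathbf p}$ one has $dW/dt=\hat{\mathbf p}\cdot\mathbf E$, which is equivalent to

$$
\frac{d}{dt}(W+A_0)=\partial_t\,(A_0-\hat{\mathbf p}\cdot\mathbf A).
$$

We expand in the gyrophase $\psi$ with $e^{i\zeta\sin\psi}=\sum_kJ_k(\zeta)e^{ik\psi}$. The $k$th harmonic of $A_0-\hat{\mathbf p}\cdot\mathbf A$ is $J_k(A_0-wA_z)\pm isJ_k'A_\phi$, with opposite signs for quarks and antiquarks. Solving for each harmonic and adding the free term $|\mathbf E|^2-|\nabla\times\mathbf A|^2$ gives

$$
\begin{aligned}
A^\dagger KA={}&(x+m_D^2)|A_0|^2-x|A_z|^2+|q_zA_0-\omega A_z|^2+(\omega^2-q^2)|A_\phi|^2\\
&-\omega\int\! d\mu\int_{-1}^1\!\frac{dw}{2}\sum_k\frac{J_k^2\,|A_0-wA_z|^2+s^2J_k'^2\,|A_\phi|^2}{\omega-wq_z-k\Omega+i0}.
\end{aligned} \tag{3.1}
$$

The measure consists of a weight $m_g^2$ at $\Omega=0$ for the gluons and of

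$$
d\mu=\frac{g^2}{\pi^2}\sum_f dp\,p^2(-n_F')
$$

for the quarks. Its first two moments are

$$
\int d\mu=m_D^2,\qquad \Lambda_B\equiv\int d\mu\,\Omega=\frac{g^2T\ln2}{\pi^2}\sum_fB_f\sim m_D^3\,b. \tag{3.2}
$$

For $q\gg\Omega$ the effect of the field falls at least as $\Omega/q$ (Appendix C), so the hard region is unchanged. The complete leading-order tensor for $eB\ll T^2$ and $v_\perp\neq0$ is therefore

$$
\kappa^{ij}=\kappa_0^{ij}+\delta\kappa^{ij},\qquad
\delta\kappa^{ij}=-2g^2C_FT\int\!\frac{d^3q}{(2\pi)^3}\frac{q^iq^j}{\omega}\,\mathrm{Im}\big[R_B-R_{B=0}\big]_{\omega=\mathbf v\cdot\mathbf q}, \tag{3.3}
$$

with $R$ computed from (3.1). Rescaling $q$ by $m_D$ shows that the field enters $\delta\kappa^{ij}/(g^2Tm_D^2)$ only through $b$.

To study $b\ll1$ we use the sum rule [18]

$$
\sum_k \frac{J_k^2(\zeta)}{\alpha-k}=\frac{\pi J_\alpha(\zeta)J_{-\alpha}(\zeta)}{\sin\pi\alpha}.
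$$

At large $\zeta$, $J_\alpha J_{-\alpha}\simeq(\cos\pi\alpha+\sin2\zeta)/\pi\zeta$, and the $\sin2\zeta$ term is removed by the integral over $p$. Thus, for $\omega,q_z,\Omega\ll q_\perp$,

$$
\sum_k\frac{J_k^2}{\omega-wq_z-k\Omega+i0}\to\frac{1}{q_\perp s}\cot\frac{\pi(\omega-wq_z+i0)}{\Omega}
=\frac{-i}{q_\perp s}\Big[1+2\sum_{\ell\ge1}e^{2\pi i\ell(\omega-wq_z)/\Omega}\Big]. \tag{3.4}
$$

The first term in the bracket is ordinary Landau damping. The term $\ell$ describes a quark returning after $\ell$ turns. Every Taylor coefficient in $B$ of these return terms vanishes when $\mathrm{Im}\,\omega>0$, so an expansion in $eB$ misses them.

### B. The co-moving limit at any field strength

Consider now $\omega,q_z\to0$ at fixed $x$ and fixed $u=\omega/q_z$. Only transitions within one Landau level depend on $u$. Appendix A shows that

$$
A^\dagger KA\to(x+m_D^2)|A_0|^2-x|A_z|^2-\int dw\,\varrho(w,x)\,\frac{u\,|A_0-wA_z|^2}{u-w+i0} \tag{3.5}
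$$

for $q_z>0$, where

$$
\varrho(w,x)=\frac{g^2}{8\pi^2}\sum_fB_f\,e^{-\xi_f}\big[\delta(w-1)+\delta(w+1)\big]+\sum_f\sum_{n\ge1}\varrho_{fn}(w)\,P_n^2(\xi_f), \tag{3.6}
$$

$$
\varrho_{fn}(w)=\frac{g^2B_f}{2\pi^2}\,\frac{M_{fn}}{s^3}\Big[-n_F'\Big(\frac{M_{fn}}{s}\Big)\Big],\qquad
P_n(\xi)=\tfrac12e^{-\xi/2}\big[L_n(\xi)+L_{n-1}(\xi)\big].
$$

Here $M_{fn}=\sqrt{2nB_f}$, $\xi_f=x/2B_f$, and $L_n$ are Laguerre polynomials. With $\varrho_0(x)=\int dw\,\varrho(w,x)$, the Debye mass at any field is $m_D^2=m_g^2+\varrho_0(0)$.

For $eB\ll T^2$ the level sum becomes an integral and $P_n\to J_0(\zeta)$. Then $\varrho=\frac12\int_{\rm quarks}d\mu\,J_0^2(\zeta)$, and (3.5) is the $k=0$ term of (3.1).

Substitute $A_0-wA_z=(A_0-uA_z)+(u-w)A_z$ in (3.5) and use that $\varrho$ is even in $w$. The result is

$$
A^\dagger KA=(x+a)|A_0|^2-x|A_z|^2+\chi\,|A_0-uA_z|^2, \tag{3.7}
$$

$$
a(x)=m_D^2-\varrho_0(x),\qquad
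\chi(u,x)=\int dw\,\frac{w\,\varrho(w,x)}{w-u-i0},\qquad \mathrm{Im}\,\chi=\pi u\varrho(u,x).
$$

This is a diagonal matrix plus a matrix of rank one. For $v_\perp\to0$ and $v_z=v$, its inverse gives

$$
R(u)=r(v,v)-\frac{\chi\,r(u,v)^2}{1+\chi\,r(u,u)},\qquad r(u,v)=\frac1{x+a}-\frac{uv}{x}. \tag{3.8}
$$

Since $1+n_B\to T/\omega$, the rate for either sign of $q_z$ is

$$
S=\frac{2T}{|q_z|}\,h(u,x),\qquad
h=-\frac{\mathrm{Im}R}{u}=\pi\varrho(u,x)\left|\frac{r(u,v)}{1+\chi\,r(u,u)}\right|^2 . \tag{3.9}
$$

If $\varrho$ vanishes at a real zero of the denominator, $h$ contains the corresponding delta function.

As a check, at $u\to0$ and small $x$ we have $\mathrm{Im}K_{00}=\pi\omega\varrho(0,0)/|q_z|$. This agrees with the small-$q_z$ limit of the static result of [10]. The form $\delta(q_z)$ used in [8,9] holds only for the LLL.

## IV. Momentum diffusion coefficients

### A. Case 1: $\mathbf v$ along $\mathbf B$

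We approach alignment from $v_\perp\neq0$, with $v_z=v\in[0,1)$. Then $\omega=vq_z+\nu$, where $\nu=\mathbf v_\perp\cdot\mathbf q_\perp$. Let $q_0(x)$ be a scale below which (3.9) holds. Changing variables from $q_z$ to $u=v+\nu/q_z$, the region $|q_z|<q_0$ contributes

$$
\kappa_T\supset\frac{g^2C_FT}{8\pi^2}\int_0^\infty\! dx\,x\;\Big\langle\int_{|u-v|>|\nu|/q_0}\!du\,\frac{h(u,x)}{|u-v|}\Big\rangle, \tag{4.1}
$$

where the brackets denote the average over the direction of $\mathbf q_\perp$.

The weight $h$ is non-negative and is continuous at $u=v$. (For an undamped mode this holds after the $x$ integration.) Its total mass follows from the Kramers–Kronig relation:

$$
\int du\,h=\pi[R(\infty)-R(0)]=\pi\Big[\frac1{x+a}-\frac1{x+m_D^2}+\frac{v^2}{x}-\frac{v^2}{x+\varrho_2}\Big],
$$

with $\varrho_2=\int dw\,w^2\varrho$. Multiplied by $x$, this is integrable over $x$, because $\varrho_0$ and $\varrho_2$ fall at least as $x^{-1/2}$. The $u$ integral in (4.1) is therefore $2h(v,x)\ln(q_0/|\nu|)$ plus a term that stays finite as $\nu\to0$.

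The region $|q_z|>q_0$ has a finite limit. In the heavy quark frame a collision $n\to n'$ is elastic and has the phase-space weight $1/|w_nw_{n'}|$, where $w_n$ and $w_{n'}$ are the initial and final longitudinal velocities. These vanish together only for $n=n'$, which is the region just treated. All other thresholds are integrable inverse square roots.

Finally, $\ln(q_0/|\nu|)$ equals $\ln(1/v_\perp)$ plus an integrable function of $\mathbf q_\perp$. The logarithmic term is isotropic in the transverse plane, so

$$
\boxed{\;\kappa_{1,2}=\mathcal A(v,B)\,\ln\frac1{v_\perp}+O(v_\perp^0)\;} \tag{4.2}
$$

with

$$
\mathcal A=\frac{g^2C_FT}{4\pi}\int_0^\infty\!dx\;\frac{x\,\varrho(v,x)}{\big|\,r(v,v)^{-1}+\chi(v,x)\big|^2}
=-\frac{g^2C_FT}{4\pi^2v}\int_0^\infty\!dx\,x\,\mathrm{Im}R(v). \tag{4.3}
$$

Since $\varrho(v,x)>0$ for almost all $x$, we have $\mathcal A>0$ for every $B\neq0$ and $v<1$. Since $S\ge0$, no other region can cancel the logarithm. The longitudinal coefficient $\kappa_3$ carries a factor $q_z^2$ and remains finite.

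At exact alignment the same calculation, with $\nu$ a fixed frequency, gives a transverse force spectrum $\mathcal A\ln(1/|\nu|)$. The leading-order broadening is then superdiffusive, $\langle\Delta p_1^2\rangle\simeq\mathcal A\,t\ln t$.

#### 1. Weak field, moving quark

Let $b\to0$ at fixed $v_z>0$, with $v_\perp=O(b^{2/3})$. By Appendix C the leading correction comes from

$$
\omega,\,q_z\sim m_Db,\qquad q_\perp\sim m_Db^{1/3}.
$$

In this region $K_{00}\simeq m_D^2$, while $K_{zz}$ and $K_{0z}$ are of order $m_D^2b^{2/3}$. The response is therefore purely magnetic, $R\simeq v_z^2/K_{zz}$. Equations (3.1) and (3.4) give

$$
K_{zz}=-\frac{q_\perp^3+\lambda}{q_\perp},\qquad
\lambda=\omega\int\! d\mu\int_{-1}^1\!dw\,\frac{w^2}{2s}\cot\frac{\pi(\omega-wq_z+i0)}{\Omega}, \tag{4.4}
$$

which reduces to $\lambda_0=-i\pi m_D^2\omega/4$ at $B=0$. For $i,j\in\{1,2\}$ we obtain

$$
\begin{aligned}
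\delta\kappa^{ij}&\simeq2g^2C_FTv_z^2\int\!\frac{d^3q}{(2\pi)^3}\frac{q^iq^j}{\omega}\,\mathrm{Im}\Big[\frac{q_\perp}{q_\perp^3+\lambda}-\frac{q_\perp}{q_\perp^3+\lambda_0}\Big]\\
&=g^2C_FTm_D^2\;b^{2/3}\,F^{ij}\big(v_z,\,v_\perp b^{-2/3}\big).
\end{aligned} \tag{4.5}
$$

The second line follows by rescaling the momenta as above, and it defines the function $F^{ij}$. The integral converges at large $q_\perp$ as $\int dq_\perp/q_\perp^2$. It converges at large $q_z$ because $\lambda/\lambda_0-1=O(\Omega^3/q_z^3)$.

Inside the cone $v_\perp\ll b^{2/3}$, Eq. (4.2) gives $\delta\kappa_{1,2}\simeq\mathcal A\ln(b^{2/3}/v_\perp)$. The coefficient is evaluated in Eq. (5.7).

#### 2. Weak field, slow quark

Now let $|\mathbf v|=O(b)$. Magnetic exchange is suppressed by $v^2$, and $q_\perp\sim m_D$ dominates. At these momenta the screening is static up to corrections of relative order $b$. Equations (3.1) and (3.4) give

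$$
S_B-S_{B=0}=\frac{T}{(x+m_D^2)^2}\int\! d\mu\int\!\frac{dw}{q_\perp s}\sum_{\ell\neq0}e^{2\pi i\ell(\omega-wq_z)/\Omega}.
$$

The integral $\int dq_z/2\pi$ produces $\Omega\,\delta(w-v_z)/2\pi|\ell|$, which selects the co-moving quarks. Therefore

$$
\int\frac{dq_z}{2\pi}\,(S_B-S_{B=0})=\frac{T}{\pi q_\perp(x+m_D^2)^2}\int d\mu\,\Omega\sum_{\ell\ge1}\frac{\cos(2\pi\ell\nu/\Omega)}{\ell}. \tag{4.6}
$$

For the remaining integral we use

$$
\int_0^\infty dq\,\frac{q^2\cos qy}{(q^2+m^2)^2}=\frac{\pi}{4m}(1-m|y|)\,e^{-m|y|}
$$

and sum over $\ell$. The result is

$$
\delta\kappa^{ij}\simeq\frac{g^2C_FT}{8\pi m_D}\int d\mu\,\Omega\,\Big\langle e^ie^j\,G\Big(\frac{2\pi m_D|\mathbf v\cdot\mathbf e|}{\Omega}\Big)\Big\rangle,\qquad
G(y)=-\ln(1-e^{-y})-\frac{y}{e^y-1}, \tag{4.7}
$$

where the average is over unit vectors $\mathbf e\perp\mathbf B$. This correction is of order $b$. There is none of this order in $\kappa_3$, whose weight $q_z^2$ is of order $\Omega^2$ here.

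### B. Case 2: $\mathbf v$ at a finite angle to $\mathbf B$

Take $gT^2\ll eB\lesssim T^2$. In the window $m_D\ll q\ll eB/T$, screening is negligible, the form factors equal one, and the energy transfer is too small to change the Landau level. Each light quark then acts as a charge moving along $z$ with velocity $w$. The quark part of the rate is

$$
S=2\pi T\int dw\,\varrho(w,0)\,\delta(\omega-wq_z)\,\frac{(1-v_zw)^2}{(q^2-\omega^2)^2}. \tag{4.8}
$$

The delta function confines $\mathbf q$ to the plane spanned by $\hat{\mathbf y}$ and $\mathbf d=(v_z-w,0,-v_\perp)$. Put $\mathbf q=k_1\hat{\mathbf y}+k_2\mathbf d/D$, where

$$
D^2=(v_z-w)^2+v_\perp^2(1-w^2).
$$

Then $q^2-\omega^2=k_1^2+k_2^2$, and the measure becomes $d^2k/D$. The $k$ integral is logarithmic, with $\int d^2k\,k_1^2/k^4=\pi\ln b$ over the window.

Quarks at $q\gg eB/T$, and gluons at all $q$, scatter as in (2.2). Adding the three contributions,

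$$
\kappa^{ij}=\frac{g^2C_FT}{4\pi}\left\{\ln b\int dw\,\varrho(w,0)\,U^{ij}(w)+\Big[m_g^2\ln\frac T{m_D}+m_q^2\ln\frac{T^2}{eB}\Big]U_0^{ij}+O(m_D^2)\right\}, \tag{4.9}
$$

$$
U^{ij}(w)=(1-v_zw)^2\Big[\frac{\hat y^i\hat y^j}{D}+\frac{d^id^j}{D^3}\Big].
$$

The tensor $U^{ij}$ is the Beliaev–Budker collision kernel [19], evaluated with the guiding-center velocity.

For $v_\perp\to0$, both $\int dw/D$ and $\int dw\,(v_z-w)^2/D^3$ approach $2\ln(1/v_\perp)$. This reproduces (4.2), with the leading logarithm of Eq. (5.2) below as its coefficient.

## V. Results

### A. Case 1: $\mathbf v$ along $\mathbf B$

#### 1. Fields $eB\gg gT^2$

Split the integral (4.3) at a point $X$ that lies above the screening scale and below the scale on which the form factors vary.

For $x<X$ we have $a=m_g^2$, and $\chi=\chi(v,0)$ is constant. Then

$$
R(v)=\frac{N(x)}{(x-x_+)(x-x_-)},\qquad N(x)=\frac{x}{\gamma^2}-v^2m_g^2,
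$$

where $x_\pm$ are the roots of

$$
x^2+\big(m_g^2+\chi/\gamma^2\big)x-v^2m_g^2\chi=0. \tag{5.1}
$$

Partial fractions give

$$
\int_0^Xdx\,x\,\mathrm{Im}R=\mathrm{Im}\sum_\pm c_\pm\ln\frac{X}{-x_\pm},\qquad c_\pm=\frac{x_\pm N(x_\pm)}{x_\pm-x_\mp}.
$$

The large-$x$ expansion of $R$ shows that $\mathrm{Im}(c_++c_-)=-\pi v\varrho(v,0)/\gamma^4$.

For $x>X$ we have $|R|^2=1/\gamma^4x^2$, and the form-factor integral is given by Eq. (B1). The dependence on $X$ cancels, leaving

$$
\mathcal A=\frac{g^2C_FT}{4\pi}\left\{\frac1{\gamma^4}\sum_{f,\,n\ge1}\varrho_{fn}(v)\Big[\ln\frac{2B_f}{m_D^2}-\gamma_E-H_n+\frac1{4n}\Big]+\frac{1}{\pi v}\,\mathrm{Im}\sum_\pm c_\pm\ln\frac{-x_\pm}{m_D^2}\right\}. \tag{5.2}
$$

Here $H_n$ is the harmonic number and $\gamma_E$ is Euler's constant. At $v=0$ the last term in braces equals $-\varrho(0,0)$.

For $eB\sim T^2$ the transverse coefficient is thus of order $g^4T^3\ln(1/g)\ln(1/v_\perp)$.

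#### 2. Lowest Landau level

The field content of [6] is LLL quarks together with thermal gluons. Define $m_0^2=g^2\sum_fB_f/4\pi^2$. Then $\varrho(v,x)=0$, $\chi=\gamma^2m_0^2$ and $m_D^2=m_g^2+m_0^2$.

Although no quark is co-moving, the kernel (3.7) has a mode with velocity

$$
u^2=\frac{x(x+m_D^2)}{(x+m_g^2)(x+m_0^2)}.
$$

This is a colored analogue of the chiral magnetic wave [20], slowed by gluon screening. Its velocity sweeps the whole interval $(0,1)$, so a moving heavy quark always emits and absorbs it by the Cherenkov process.

Correspondingly, (5.1) has a positive root

$$
x_+=\frac{\Delta-m_D^2}{2},\qquad \Delta=\sqrt{m_D^4+4\gamma^2v^2m_0^2m_g^2}.
$$

With $\chi\to\chi+i0$ one has $\mathrm{Im}\ln(-x_+)=-\pi$, and (5.2) becomes

$$
\mathcal A_{\rm LLL}=\frac{g^2C_FT}{4\pi}\,\frac{x_+^2\,(x_++m_g^2)}{v\gamma^2m_0^2\,\Delta}
\;\xrightarrow{\;eB\gg T^2\;}\;\frac{g^2C_FT}{4\pi}\,\gamma^4v^3\,\frac{m_g^6}{m_0^4}. \tag{5.3}
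$$

Hence $\kappa_T$ diverges at alignment for every $0<v<1$, even with this field content.

The coefficient (5.3) is suppressed by $(T^2/eB)^3$ relative to the dominant finite term. To obtain that term, set $m_g=0$ and $a=0$ in (3.8), with $\chi=\varrho_0(x)/(1-u^2)$. This gives

$$
h=\frac{\pi\varrho_0}{2x(x+\varrho_0)}\big[(1-v)^2\delta(u-1)+(1+v)^2\delta(u+1)\big].
$$

Inserting it in (4.1),

$$
\kappa_T=\frac{g^2C_FT}{8\pi}\int_0^\infty\!\frac{dx\,\varrho_0(x)}{x+\varrho_0(x)}
\simeq\frac{g^4C_FT}{32\pi^3}\sum_fB_f\Big[\ln\frac{2B_f}{m_0^2}-\gamma_E\Big], \tag{5.4}
$$

which is independent of the velocity.

Reference [5] sets $\omega=0$ in the screening denominator before integrating over $q_z$. Its integrand is then $x\varrho_0/(x+\varrho_0)^2$, which adds $-1$ to the bracket. In the limit defined in Sec. II B, $\omega$ and $q_z$ vanish together and the screening stays dynamical.

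#### 3. Weak fields, $b\ll1$

For $q_\perp\gg\Omega$ the average of $J_0^2(\zeta)$ is $1/\pi\zeta$, so

$$
\varrho(w,x)=\frac{\Lambda_B}{2\pi q_\perp s},\qquad \chi(v,x)=\frac{\Lambda_B}{2q_\perp}(1+i\gamma v). \tag{5.5}
$$

Two regions contribute to (4.3). For $q_\perp\ll m_D$ we have $r(v,v)=-v^2/x$, and

$$
R=-\frac{v^2q_\perp}{q_\perp^3+\lambda_*},\qquad
\lambda_*=\tfrac12\gamma v^2\Lambda_B\,e^{-i(\pi-\arcsin v)}. \tag{5.6}
$$

The same $\lambda_*$ follows from the $q_z\to0$ limit of (4.4). The integral over this region is Eq. (B2).

For $q_\perp\sim m_D$ we have $R=r(v,v)$ with $a=m_D^2$. The purely magnetic term of $r^2$ has already been counted. The others give

$$
\int_0^\infty dq_\perp\Big[\frac{q_\perp^2}{(x+m_D^2)^2}-\frac{2v^2}{x+m_D^2}\Big]=\frac{\pi(1-4v^2)}{4m_D}.
$$

The sum of the two regions is

$$
\boxed{\;\frac{\mathcal A}{g^2C_FT}=\frac{v}{3\sqrt3\,\pi}\Big(\frac{\gamma v^2\Lambda_B}{2}\Big)^{2/3}\sin\frac{2(\pi-\arcsin v)}{3}+\frac{\gamma(1-4v^2)\Lambda_B}{16\pi m_D}+O\big(m_D^2b^{4/3}\big)\;} \tag{5.7}
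$$

The error arises from corrections of relative order $x/m_D^2$ and $\Omega/q_\perp$ in the magnetic region, both of which are $O(b^{2/3})$.

For a slow quark we can also give the constant under the logarithm. When $v_\perp\ll b$, we may use $G(y)\simeq-\ln y-1$ in (4.7). The averages (B3) then yield

$$
\boxed{\;\delta\kappa_{1,2}=\frac{g^4C_FT^2\ln2}{16\pi^3m_D}\sum_f|q_fB|\left[\ln\frac{\sqrt2\,|q_fB|}{\pi m_DTv_\perp}-2\mp\frac12\right]\;} \tag{5.8}
$$

with the upper sign for $\kappa_1$. The coefficient of $\ln(1/v_\perp)$ agrees with (5.7) at $v=0$, which was derived by a different route.

Relative to $g^2Tm_D^2$, the weak-field corrections are of order $(eB/gT^2)^{2/3}$ for a moving quark and $eB/gT^2$ for a slow one, times logarithms. Both are parametrically larger than the $(eB)^2$ terms kept in [11,12]. In particular, the diffusion of a slow heavy quark is anisotropic already at first order in $|eB|$.

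### B. Case 2: $\mathbf v\perp\mathbf B$

For $gT^2\ll eB\ll T^2$ we have $\varrho(w,0)=m_q^2/2$ and $D^2=v^2+w^2/\gamma^2$. The integral in (4.9) is elementary:

$$
\int dw\,\varrho\,U^{ij}=m_q^2\;\mathrm{diag}\Big(\gamma^3\operatorname{artanh}\frac1\gamma-\gamma^2,\;\;\gamma\operatorname{artanh}\frac1\gamma,\;\;1\Big). \tag{5.9}
$$

The three entries refer to $\kappa_1$, $\kappa_2$ and $\kappa_3$. As $v\to1$ they tend to $(1/3,1,1)$, compared with $(1,1,1)$ at zero field. As $v\to0$ they tend to $(\ln\frac2v-1,\ \ln\frac2v,\ 1)$, compared with $2/3$ in every direction. For $eB\sim T^2$ one inserts the level sum (3.6) into (4.9) instead.

### C. Range of validity

Our results are asymptotic at weak coupling, and we have not evaluated them numerically. For $eB\gtrsim T^2$ we have obtained the coefficient of the logarithm in (4.2). We have not obtained the accompanying constant, apart from its strong-field limit (5.4).

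The logarithm requires the thermal quarks to keep their color for a time $1/(v_\perp q_\perp)$. This holds in the order of limits of Sec. II B. At fixed coupling, color relaxes at a rate of order $g^2T$ up to logarithms [21]. For $eB\sim T^2$, Eq. (4.2) therefore applies when $g\ll v_\perp\ll1$. Thermal heavy quarks, with $v_\perp\sim\sqrt{T/M}$, lie in this range if $1\ll M/T\ll1/g^2$.

At smaller tilt we expect collisions to cut off the logarithm. Replacing $\nu$ by $g^2T$ in (4.1) and integrating over $gT<q_\perp<T$ suggests

$$
\kappa_T\approx\frac{3g^2C_FT}{4\pi\gamma^4}\,\varrho(v,0)\,\ln^2\frac1g .
$$

This last expression is an estimate and not a derived result. Establishing it requires a collisional resummation that we have not performed.

## VI. Summary

We have calculated heavy quark momentum diffusion in a magnetized plasma with all Landau levels and dynamical screening. For motion along the field, the leading-order transverse coefficient is logarithmically singular. The singularity is caused by co-moving light quarks or, in the LLL, by a slow collective mode. Its strength is given by Eq. (4.3) at every field, with the closed forms (5.2), (5.3) and (5.7).

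The same recollisions make the weak-field dependence non-analytic, with exponent $2/3$ for a quark moving along the field and exponent $1$ for a slow quark. They set in at the scale $eB\sim gT^2$, well below $T^2$. Equations (3.3) and (4.9) cover motion in other directions.

The main open problem is the resummation at exact alignment. For Langevin simulations, the results imply that the transverse coefficient has to be kept as a function of the angle between the velocity and the field.

## Appendix A: Quark loop in the co-moving limit

The quark loop adds to $A^\dagger KA$, per unit volume,

$$
\frac{g^2}{2}\sum_{\sigma,\sigma'}\frac{n_\sigma-n_{\sigma'}}{E_{\sigma'}-E_\sigma-\omega-i0}\,\big|\langle\sigma'|(A_0-\boldsymbol\alpha\cdot\mathbf A)e^{i\mathbf q\cdot\mathbf r}|\sigma\rangle\big|^2 ,
$$

renormalized in a gauge-invariant way. The sum runs over Dirac eigenstates, and $\boldsymbol\alpha$ are the Dirac matrices.

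Terms connecting different levels or energy branches are continuous at $\omega=q_z=0$. Within one branch, $E_{\sigma'}-E_\sigma\to wq_z$, and the energy factor becomes

$$
(-n_F')\Big[1-\frac{u}{u-w+i0}\Big].
$$

The first term in this bracket combines with the continuous terms and the gluon loop to form the static kernel. That kernel is diagonal by the symmetry $z\to-z$, and it has no magnetic mass at one loop. Up to relative corrections that vanish with $g$, it equals $(x+m_D^2)|A_0|^2-x|A_z|^2$. It remains to evaluate the second term.

A positive-energy state of chirality $\eta=\pm1$ in level $n\ge1$ has two spin components. They occupy the oscillator states $n$ and $n-1$, with probabilities $(1\pm\eta w)/2$. The diagonal oscillator form factor is $e^{-\xi/2}L_n(\xi)$, and $\alpha_z=\eta\sigma_z$. The matrix element is therefore

$$
P_n\,(A_0-wA_z)+\eta\,Q_n\,(wA_0-A_z),\qquad Q_n=\tfrac12e^{-\xi/2}(L_n-L_{n-1}).
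$$

The cross term cancels in the sum over $\eta$. The $Q_n^2$ term does not contribute to (4.3), for the following reasons.

- We have $L_n-L_{n-1}=-(\xi/n)L_{n-1}^1$. Also $|e^{-\xi/2}\sqrt{\xi/n}\,L^1_{n-1}|\le1$, since this is a matrix element of a unitary displacement operator. Hence $Q_n^2\le x/4M_{fn}^2$. At soft $x$ the term changes $K$ only at relative order $g^2$, up to logarithms.
- At hard $x$ the field of the heavy quark is unscreened, with $A_z=vA_0$. The term then adds to $h$ a piece proportional to $(u-v)^2$, which vanishes at $u=v$.

The density of states per level is $(B_f/2\pi)\,dp_z/2\pi$, with $dp_z=M_{fn}\,dw/s^3$ and $E=M_{fn}/s$. There are four such sets of states, from two chiralities and from quarks and antiquarks. This gives $\varrho_{fn}$.

The LLL consists of the two branches $E=\pm p_z$. Each has $\int dp_z(-n_F')=1$ and form factor $e^{-\xi/2}$. This gives the delta functions in (3.6) and completes the derivation of (3.5).

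## Appendix B: Integrals

The Laguerre generating function implies

$$
\sum_{n,m}y^nz^m\int_0^\infty d\xi\,\xi^{\epsilon-1}e^{-\xi}L_nL_m=\Gamma(\epsilon)\,\frac{[(1-y)(1-z)]^{\epsilon-1}}{(1-yz)^{\epsilon}}.
$$

As $\epsilon\to0$, the coefficient of $y^nz^m$ is $1/\epsilon-\gamma_E-H_{\max(n,m)}$. Replacing $1/\epsilon$ by the logarithm of a small lower cutoff $\xi_0$,

$$
\int_{\xi_0}^\infty\frac{d\xi}{\xi}P_n^2=\ln\frac1{\xi_0}-\gamma_E-\frac{3H_n+H_{n-1}}4=\ln\frac1{\xi_0}-\gamma_E-H_n+\frac1{4n}. \tag{B1}
$$

For $|\arg\lambda|<\pi$ one has $\int_0^\infty q\,dq/(q^3+\lambda)=2\pi\lambda^{-1/3}/3\sqrt3$. Since $q^4/(q^3+\lambda)=q-\lambda q/(q^3+\lambda)$, it follows that

$$
\int_0^\infty dq\;\mathrm{Im}\,\frac{q^4}{q^3+\lambda}=-\frac{2\pi}{3\sqrt3}\,\mathrm{Im}\,\lambda^{2/3}. \tag{B2}
$$

The averages needed for (5.8) are

$$
\big\langle(1\pm\cos2\varphi)\ln|\cos\varphi|\big\rangle=-\ln2\pm\frac12,\qquad
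\frac{\int dp\,p\,(-n_F')\ln(p/T)}{\int dp\,p\,(-n_F')}=1-\frac{\ln2}2. \tag{B3}
$$

The second follows by partial integration from $\int_0^\infty dt\,\ln t/(e^t+1)=-\frac12\ln^22$.

## Appendix C: Momentum regions in a weak field

With $\varepsilon=\omega-wq_z$, the harmonic sum has the exact representation

$$
\sum_k\frac{J_k^2(\zeta)}{\varepsilon-k\Omega+i0}=-i\int_0^\infty dt\,e^{i\varepsilon t}J_0\Big(2\zeta\sin\frac{\Omega t}2\Big).
$$

For $q_\perp\gg\Omega$ there are three kinds of contribution.

*First passage, $t\sim1/q$.* Expanding the sine gives the zero-field HTL with relative corrections $\Omega^2/q^2$. A logarithmic shell of soft momenta $q$ contributes at most of order $g^2Tq^2$ to $\kappa$. These corrections therefore amount to $g^2Tm_D^2b^2$, up to logarithms.

*Times between returns.* Here the Bessel function oscillates rapidly with $q_\perp$. Such terms correlate points separated by a distance of order $1/\Omega$. After the $\mathbf q$ integration they probe only momenta of order $\Omega$, and they are again of order $g^2Tm_D^2b^2$.

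*Returns, $t\simeq2\pi\ell/\Omega$.* Integrating around each return gives the terms $\ell\ge1$ of (3.4). Near alignment, $\omega\simeq v_zq_z$ at large $q_z$, and the phase is proportional to $p\,q_z(v_z-w)/B_f$. After integration over $w$, only $p\lesssim B_f/|q_z|$ survives. The weight $p^2dp$ then makes these terms fall as $(\Omega/q_z)^3$. The returns are thus confined to $|q_z|\lesssim\Omega$, a fraction $\Omega/q_\perp$ of the phase space.

Treated as a perturbation, the returns contribute to $\kappa_T$ in proportion to

$$
g^2T\Lambda_B\int dq_\perp\,q_\perp^2\Big[\frac1{q_\perp^2+m_D^2}-\frac{v_z^2}{q_\perp^2}\Big]^2 .
$$

The electric and interference terms are dominated by $q_\perp\sim m_D$ and are of order $g^2Tm_D^2b$. The magnetic term behaves as $v_z^4\int dq_\perp/q_\perp^2$. It grows toward the infrared until the perturbative treatment fails, at $q_\perp^3\sim|\lambda|\sim m_D^3b$.

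For fixed $v_z>0$ this last region dominates and gives (4.5). For $|\mathbf v|=O(b)$ it is negligible, and the electric term gives (4.7).

## References

[1] V. Skokov, A. Illarionov and V. Toneev, Int. J. Mod. Phys. A **24**, 5925 (2009).

[2] S. K. Das, S. Plumari, S. Chatterjee, J. Alam, F. Scardina and V. Greco, Phys. Lett. B **768**, 260 (2017).

[3] E. Braaten and M. H. Thoma, Phys. Rev. D **44**, 1298 (1991).

[4] G. D. Moore and D. Teaney, Phys. Rev. C **71**, 064904 (2005).

[5] K. Fukushima, K. Hattori, H.-U. Yee and Y. Yin, Phys. Rev. D **93**, 074028 (2016), arXiv:1512.03689.

[6] A. Bandyopadhyay, J. Liao and H. Xing, Phys. Rev. D **105**, 114049 (2022), arXiv:2105.02167.

[7] B. Singh, M. Kurian, S. Mazumder, H. Mishra, V. Chandra and S. K. Das, arXiv:2004.11092.

[8] A. Bandyopadhyay, Phys. Rev. D **109**, 034013 (2024), arXiv:2307.09655.

[9] D. Dey, A. Bandyopadhyay, Y. Sun and S. K. Das, arXiv:2604.24535.

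[10] H.-X. Zhang and E. Wang, arXiv:2301.09110.

[11] D. Dey and B. K. Patra, Phys. Rev. D **109**, 116008 (2024), arXiv:2307.00420.

[12] D. Dey, A. Bandyopadhyay, S. K. Das, S. Dash, V. Chandra and B. K. Nandi, Phys. Rev. D **112**, 016011 (2025), arXiv:2504.02284.

[13] H. B. Nersisyan *et al.*, arXiv:physics/9912018, arXiv:1009.1700 and arXiv:1104.1679.

[14] E. N. Adams and T. D. Holstein, J. Phys. Chem. Solids **10**, 254 (1959).

[15] Ya. S. Derbenev, *Theory of electron cooling*, arXiv:1703.09735.

[16] M. Ya. Azbel' and E. A. Kaner, Sov. Phys. JETP **3**, 772 (1956).

[17] J.-P. Blaizot and E. Iancu, Phys. Rep. **359**, 355 (2002).

[18] B. S. Newberger, J. Math. Phys. **23**, 1278 (1982).

[19] S. T. Beliaev and G. I. Budker, Sov. Phys. Dokl. **1**, 218 (1956).

[20] D. E. Kharzeev and H.-U. Yee, Phys. Rev. D **83**, 085007 (2011).

[21] A. V. Selikhov and M. Gyulassy, Phys. Lett. B **316**, 373 (1993); D. Bödeker, Phys. Lett. B **426**, 351 (1998).
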